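\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\SO}{\operatorname{SO}(2)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}{\backslash}
\newcommand{\conj}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Hybrid Sup-Norm Bounds for Jacobi Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

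\begin{abstract}
Let $\phi$ be an $L^2$-normalized Jacobi cusp form of weight $k$ and index $m$ which is a Hecke eigenform. We prove that its invariant absolute value satisfies
\[ |\phi|_*(\tau,z) \ll (km)^{\half+\eps} \min\big(m^{-\frac{1}{20}},\, k^{-\frac{1}{32}}\big) \]
for $\tau$ in a fixed compact set and all $z \in \C$. This breaks the Bergman kernel bound in the index aspect, and in the weight and index simultaneously. For newforms of fixed weight and prime index we also bound the global sup-norm by $m^{5/8-\delta}$. The main tool is amplification on the Jacobi group, combined with a second spectral estimate for the Hecke elements that fix a torsion point.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Sup-norms of Jacobi forms}
The sup-norm problem asks how large an automorphic form of $L^2$-norm one can be at a single point. We study it for Jacobi forms, where a new parameter appears beside the weight and the level. A Jacobi form of index $m$ restricts to a theta function of degree $2m$ on each elliptic curve $\C/(\Z\tau+\Z)$, so as $m$ grows it has room to concentrate on discs of radius $m^{-1/2}$ in these curves.

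Let $J^{\mathrm{cusp}}_{k,m}$ be the space of Jacobi cusp forms of weight $k \geq 2$ and index $m \geq 1$ for $\SL(\Z)$, as in \cite{EZ}. For $\phi$ in this space and $v = \im \tau$, the function
\[ |\phi|_*(\tau,z) := v^{k/2} e^{-2\pi m (\im z)^2/v} |\phi(\tau,z)| \]
is invariant under $\SL(\Z) \ltimes \Z^2$. Its supremum is denoted by $\|\phi\|_\infty$. We call $\phi$ normalized if $|\phi|_*^2$ has integral one over the quotient of $\HH \times \C$, the measure being $v^{-3}$ times Lebesgue measure. For normalized $\phi$ and $\tau$ in a compact set $\Omega \subset \HH$, the Bergman kernel gives
\begin{equation} \label{eq_trivial}
  |\phi|_*(\tau,z) \ll_\Omega (km)^{\half}.
\end{equation}
The right-hand side is about the square root of the dimension of the space, and \eqref{eq_trivial} plays the role of the convexity bound. Since the work of Iwaniec and Sarnak \cite{IS}, one expects Hecke eigenforms to beat such a bound by a power.

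In the weight aspect, Steiner \cite{St} obtained the sup-norm bound $k^{3/7+\eps}$ for half-integral weight eigenforms in the Kohnen plus space, which correspond to Jacobi forms of index one. In the level aspect, Anamby and Das \cite{AD2} proved a non-trivial bound for Jacobi eigenforms, again of index one, building on work of K\i ral \cite{Ki}.

For general index, the size of the Bergman kernel was studied by Anamby and Das \cite{AD1}, and bounds valid for all cusp forms were given by Aryasomayajula, Kramer and von Pippich; see \cite{AKP} and the references there. To our knowledge, \eqref{eq_trivial} has not been improved in the index aspect. We obtain such an improvement, with no condition on the factorization of $m$ and uniformly in the weight.

\begin{theorem} \label{thm_main}
Let $\phi \in J^{\mathrm{cusp}}_{k,m}$ be a normalized eigenform of the Hecke operators at all primes $\ell \nmid 2m$, and let $\Omega \subset \HH$ be compact. Then for all $\tau \in \Omega$ and $z \in \C$,
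\[ |\phi|_*(\tau,z) \ll_{\Omega,\eps} (km)^{\half+\eps} \min\big(m^{-\frac{1}{20}},\, k^{-\frac{1}{32}}\big). \]
In particular, $|\phi|_*(\tau,z) \ll_{\Omega,\eps} (km)^{\half - \frac{1}{52} + \eps}$, and for fixed $k$ the bound is $m^{\frac{9}{20}+\eps}$.
\end{theorem}

High in the cusp the size of $\phi$ is governed by central $L$-values. By Skoruppa and Zagier \cite{SZ}, a newform $\phi \in J^{\mathrm{cusp}}_{k,m}$ corresponds to an elliptic newform $f$ of weight $2k-2$, level $m$ and root number $-1$. Let $\mathcal{D}_m$ be the set of fundamental discriminants $-m < D < 0$ that are squares modulo $4m$.

\begin{theorem} \label{thm_global}
Fix $k \geq 2$. Let $m$ be an odd prime and $\phi \in J^{\mathrm{cusp}}_{k,m}$ a normalized newform. Then
\[ m^{1-\eps} \max_{D \in \mathcal{D}_m} \frac{L(\half, f \otimes \chi_D)}{|D|^{3/2}} \ll \|\phi\|_\infty^2 \ll m^{1+\eps} \Big( 1 + \max_{D \in \mathcal{D}_m} \frac{L(\half, f \otimes \chi_D)}{|D|^{1/2}} \Big), \]
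where an empty maximum is zero. In particular, $\|\phi\|_\infty \ll_k m^{\frac{5}{8}-\delta}$ for an absolute constant $\delta > 0$.
\end{theorem}

\begin{remark}
The compact set in Theorem \ref{thm_main} cannot be removed. For $k=2$ and large primes $m \equiv 1 \pmod 4$, the first moment computed by Duke \cite{Du} provides $f$ with $L(\half, f \otimes \chi_{-4}) \gg 1$. Such an $f$ has root number $-1$, and the corresponding $\phi$ has $\|\phi\|_\infty \gg m^{1/2-\eps}$. We do not expect the exponents in Theorem \ref{thm_main} to be optimal, and for $m=1$ our saving in the weight is smaller than Steiner's.
\end{remark}

Theorem \ref{thm_main} is proved by the amplification method of \cite{IS}. That method usually ends with a count of the Hecke elements that nearly fix the given point. On the Jacobi group counting alone cannot succeed: the $n$-th Hecke operator is normalized by $n^{-3/2}$, while for fixed $k$ about $n^2$ elements contribute at $z=0$. The same difficulty occurs near every torsion point of small order. We therefore attach to $z$ a torsion point, find cancellation in the sum over its stabilizer, and count only what is left. Passing to a nearby special point is familiar from work such as that of Blomer and Maga \cite{BM}, and our use of the geometry of numbers is in the spirit of Harcos and Templier \cite{HT}. Theorem \ref{thm_global} is simpler, and uses the Fourier expansion in the manner of \cite{Xia, Bl, St, AD1}.

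\subsection{Structure of the paper}
Section \ref{sec:prep} sets up the Jacobi group and lists the results that we quote. In section \ref{sec:amp} we construct a kernel $K$ and reduce Theorem \ref{thm_main} to the estimate
\[ S_n := n^{-\frac{3}{2}} \sum_{\alpha} K(x^{-1} \alpha x) \ll km\, n^{-\frac{1}{4}+\eps} \]
for $n$ in as long a range as possible (proposition \ref{prop_amp}). Here $x$ represents the point $(\tau,z)$ and $\alpha$ runs over the $n$-th Hecke double coset.

For the index aspect we split $S_n$ into a ``torsion'' portion and a ``generic'' portion. The first is bounded in section \ref{sec:tors} by the spectral theory of a congruence subgroup of $\SL(\Z)$ (proposition \ref{prop_tors}). The second is bounded in section \ref{sec:gen} by lattice point counting (proposition \ref{prop_gen}). The weight aspect is treated in section \ref{sec:weight}. The two theorems are deduced in sections \ref{sec:proof1} and \ref{sec:proof2}.

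\section{Preparations} \label{sec:prep}
We write $e(t) = e^{2\pi i t}$ and $\dist$ for the hyperbolic distance on $\HH$. Implied constants may depend on $\Omega$ and $\eps$. They depend on $k$ only in connection with Theorem \ref{thm_global}.

\subsection{The Jacobi group}
The group $G$ consists of the products $h(X,\kappa) g$, where $g \in \SL(\R)$, $X \in \R^2$ is a column vector and $\kappa \in \R$, with the rules
\begin{align*}
  h(X,\kappa) h(X',\kappa') &= h\big(X+X', \kappa+\kappa'+\det(X,X')\big), \\
  g\, h(X,\kappa) &= h(gX,\kappa)\, g.
\end{align*}
We abbreviate $h(X) = h(X,0)$. Let $Z = \{h(0,\kappa)\}$, and let $\Gamma$ be the subgroup on which $g$, $X$ and $\kappa$ are integral. By \cite[Theorem 1.4]{EZ}, $G$ acts on the right on functions on $\HH \times \C$ by
\begin{align*}
  (\psi|g)(\tau,z) &= (c\tau+d)^{-k} e\Big(\frac{-mcz^2}{c\tau+d}\Big) \psi\Big(g\tau, \frac{z}{c\tau+d}\Big), \\
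  (\psi|h(X,\kappa))(\tau,z) &= e\big(m(X_2^2\tau - 2X_2 z - X_1X_2 + \kappa)\big) \psi(\tau, z + X_1 - \tau X_2),
\end{align*}
where $(c,d)$ is the bottom row of $g$. We use the coordinate $w \in \R^2$ defined by $z = w_1 - \tau w_2$. Then $\alpha = h(X,\kappa)g$ sends $(\tau,w)$ to $(g\tau, \alpha w)$, where
\[ \alpha w := gw + X. \]
Torsion points correspond to $w \in \Q^2$.

Give $Z \bs G$ the Haar measure $dX\,dg$. Let $\mathcal{H}$ be the Hilbert space of functions $F$ on $\Gamma \bs G$ which satisfy $F(h(0,\kappa)x) = e(m\kappa)F(x)$ and are square integrable on $Z\Gamma \bs G$. A normalized cusp form $\phi$ lifts to
\[ \Phi(x) := (\phi|x)(i,0), \qquad \Phi \in \mathcal{H}, \quad \|\Phi\| \asymp 1. \]
If $x = h(w)\sigma$ with $\sigma \in \SL(\R)$ and $\sigma i = \tau$, then $|\Phi(x)| = |\phi|_*(\tau,z)$.

\subsection{Hecke operators}
The denominator of a rational matrix or vector is the least positive integer that makes it integral. The matrices of denominator $n$ in $\SL(\Q)$ form the double coset of $\operatorname{diag}(n,n^{-1})$ under $\SL(\Z)$. For such a matrix $g$, the lattice
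\[ \Lambda_g := \Z^2 + g\Z^2 \subset n^{-1}\Z^2 \]
contains $\Z^2$ with index $n$. The double coset $D_n := \Gamma \operatorname{diag}(n,n^{-1}) \Gamma$ consists of the elements
\begin{equation} \label{eq_Dn}
  h(Y,\kappa)\, g\, h(Y') = h\big(Y + gY', \kappa + \det(Y,gY')\big)\, g
\end{equation}
with $g$ of denominator $n$, $Y,Y' \in \Z^2$ and $\kappa \in \Z$. If $Y$ and $Y'$ are changed with $Y+gY'$ held fixed, then $\det(Y,gY')$ changes by an integer. So $\conj{D}_n := (Z \cap \Gamma) \bs D_n$ is in bijection with the pairs $(g,X)$, where $g$ has denominator $n$ and $X \in \Lambda_g$. Define
\[ T_n F(x) := n^{-\frac{3}{2}} \sum_{\alpha \in \Gamma \bs D_n} F(\alpha x). \]
This operator is self-adjoint on $\mathcal{H}$, because $D_n = D_n^{-1}$. For a prime $\ell \nmid m$, the Hecke operator of \cite[\S 4]{EZ} corresponds to $\ell^{k-3/2} T_\ell$.

The following relations are given in \cite[\S 4]{EZ} for holomorphic forms, in an equivalent form. They hold in the Hecke algebra itself; see \cite[Chapter 6]{BS}.

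\begin{proposition} \label{prop_hecke}
On $\mathcal{H}$ we have $T_n T_{n'} = T_{nn'}$ whenever $n$, $n'$ and $2m$ are pairwise coprime. For a prime $\ell \nmid 2m$,
\[ T_\ell^2 = T_{\ell^2} + 1 + \ell^{-1}, \qquad T_\ell T_{\ell^j} = T_{\ell^{j+1}} + T_{\ell^{j-1}} \quad (j \geq 2). \]
\end{proposition}

\subsection{Some auxiliary estimates}
We need the bound $\theta = \frac{7}{64}$ of Kim and Sarnak \cite{KS} toward the Ramanujan conjecture, in the following form.

\begin{proposition} \label{prop_KS}
Let $(n,N)=1$. Let $\delta$ run over the matrices in $\SL(\Q)$ of denominator $n$ with $\delta \equiv I \pmod N$, modulo $\Gamma(N)$ on the left. On the orthogonal complement of the constants in $L^2(\Gamma(N) \bs \SL(\R))$, the operator $p \mapsto \sum_\delta p(\delta\, \cdot)$ has norm $O(n^{1+2\theta+\eps})$, uniformly in $N$.
\end{proposition}

Indeed, this operator is a product of spherical Hecke operators, one for each $\ell^j \,\|\, n$. On a representation with Satake parameters $\ell^{\pm s}$ the local eigenvalue is $O(j \ell^{j(1+2|\re s|)})$, and $|\re s| \leq \theta$ away from the constants.

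Next we recall Minkowski's second theorem and a lattice point bound \cite{BHW}.

\begin{proposition} \label{prop_mink}
Let $\mu_1 \leq \mu_2 \leq \mu_3$ be the successive minima of $\Z^3$ for a norm whose unit ball has volume $V$. Then $\mu_1\mu_2\mu_3 \asymp V^{-1}$, and the number of points of $\Z^3$ of norm at most $Y$ is $O\big(\prod_i (1+Y/\mu_i)\big)$. The implied constants are absolute.
\end{proposition}

The last result is needed only for Theorem \ref{thm_global}. Write
\[ \phi(\tau,z) = \sum_{r^2 < 4mn} c(n,r) e(n\tau + rz). \]

\begin{proposition} \label{prop_GKZ}
Let $\phi$ and $f$ be as in Theorem \ref{thm_global}. Suppose that $D = r^2-4mn$ is prime to $m$, and write $D = D_0 s^2$ with $D_0$ fundamental. Then
\[ |c(n,r)|^2 \ll (ms)^\eps m^{1-k} |D|^{k-\frac{3}{2}} L(\tfrac12, f \otimes \chi_{D_0}). \]
If $s=1$, the reverse inequality holds with $m^{-\eps}$ in place of $(ms)^\eps$.
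\end{proposition}

\begin{proof}
For $s=1$, Gross, Kohnen and Zagier \cite[\S II.4, Corollary 1]{GKZ} proved that
\[ |c(n,r)|^2 = C_k\, m^{2-k} |D|^{k-\frac32} \frac{L(\half, f \otimes \chi_D)}{\langle f,f \rangle}. \]
Here $C_k>0$, the first coefficient of $f$ is one, and the Petersson norm over $\Gamma_0(m) \bs \HH$ satisfies $\langle f,f\rangle = m^{1+o(1)}$; see \cite{HL}. As $m$ is prime, $|c(n,r)|$ depends only on $D$. By \cite[Theorem 4.5]{EZ}, passing from $D_0$ to $D_0s^2$ multiplies the coefficient by $\sum_{d | s} \mu(d) \chi_{D_0}(d) d^{k-2} a_f(s/d)$, where $a_f$ denotes the coefficients of $f$. This is $O(s^{k-3/2+\eps})$ by Deligne's bound.
\end{proof}

\section{Amplifying the weight and the index} \label{sec:amp}
We begin with a function that reproduces $\Phi$. For $g \in \SL(\R)$ with bottom row $(c,d)$, put
\[ j(g) := ci+d, \qquad \beta(g) := j(g)\, \frac{gi+i}{2i}, \]
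so that $|\beta(g)| = \cosh(\half \dist(gi,i))$. The set $U := \{ g : \dist(gi,i) \leq k^{-1/2} \}$ has volume $\asymp k^{-1}$, and $|\beta|^k \asymp 1$ on it. Define
\begin{align*}
  \xi\big(g\, h(X,\kappa)\big) &:= \frac{2m}{\vol U}\, 1_U(g)\, \conj{\beta(g)}^{\,k} e^{-\pi m |X|^2} e(m\kappa), \\
  K(x) &:= \int_{Z \bs G} \xi(xx') \conj{\xi(x')} \,dx'.
\end{align*}

\begin{lemma} \label{lemma_xi}
These functions have the following properties.
\begin{enumerate}
  \item $\Phi(x) = \int_{Z \bs G} \Phi(xx') \conj{\xi(x')} \,dx'$ for all $x \in G$.
  \item $\int_{\SL(\R)} \xi(x_1 g x_2) \,dg = 0$ for all $x_1,x_2 \in G$.
  \item $K(h(X,\kappa)g) \ll km\, e^{-c_0 m|X|^2}$ with an absolute $c_0>0$, and this value is zero unless $\dist(gi,i) \leq 2k^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_X = X_1 - iX_2$. For any $x \in G$ the function $\psi = \phi|x$ is holomorphic, and the definitions give
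\[ \Phi(x h(X)) = e^{-\pi m|X|^2} e^{\pi m z_X^2} \psi(i,z_X), \qquad \beta(g)^k \Phi(xg) = \Big(\frac{gi+i}{2i}\Big)^k \psi(gi,0). \]
By the mean value property of holomorphic functions,
\[ 2m \int_{\R^2} \Phi(xh(X)) e^{-\pi m |X|^2} \,dX = \Phi(x) = \frac{1}{\vol U} \int_U \beta(g)^k \Phi(xg) \,dg. \]
Applying the first identity at $xg$ and then the second proves (1).

For (2), fix $x_1$ and call the integral $I(x_2)$. It is left invariant under $\SL(\R)$, so it is enough to show that $E(z_Y) := e^{\pi m|Y|^2} I(h(Y))$ vanishes. From the group law,
\[ e^{\pi m |Y|^2} \xi\big(g\,h(X,\kappa)h(Y)\big) = \xi\big(g\,h(X,\kappa)\big)\, e^{-2\pi m \conj{z_X} z_Y}. \]
The integral defining $I$ is over a compact set independent of $Y$, so $E$ is entire. For $r \in \SO$ we have $\xi(xr) = j(r)^{-k}\xi(x)$, and hence
\[ I(h(rY)) = I(r h(Y) r^{-1}) = j(r)^k I(h(Y)). \]
Since $z_{rY} = z_Y/j(r)$, this says that $E(\zeta z) = \zeta^{-k}E(z)$ whenever $|\zeta|=1$. As $k>0$, every Taylor coefficient of $E$ is zero.

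For (3), write $x' = g'h(Y)$ in the definition of $K$. The integrand vanishes unless both $g'$ and $gg'$ lie in $U$, which gives the support condition. It is bounded by
\[ O\Big( k^2m^2 \exp\big(-\pi m |Y|^2 - \pi m|Y + (gg')^{-1}X|^2\big) \Big), \]
and $|(gg')^{-1}X| \asymp |X|$. Integrating over $Y \in \R^2$ and $g' \in U$ gives the bound.
\end{proof}

Now fix the point $x = h(w)\sigma$, where $\sigma i = \tau$, and form the Poincar\'e series
\[ P(x') := \sum_{\gamma \in \conj{D}_1} \xi(x^{-1}\gamma x') \in \mathcal{H}. \]
Unfolding, and using lemma \ref{lemma_xi}(1), we obtain $\Phi(x) = \langle \Phi, P \rangle$ and
\begin{equation} \label{eq_Sn}
  S_n := \langle T_n P, P \rangle = n^{-\frac32} \sum_{\alpha \in \conj{D}_n} K(x^{-1}\alpha x).
\end{equation}
If $\alpha$ corresponds to the pair $(g,X)$, then lemma \ref{lemma_xi}(3) gives
\begin{equation} \label{eq_Kbound}
  K(x^{-1}\alpha x) \ll km\, e^{-c_0 m |\sigma^{-1}(\alpha w - w)|^2}\, 1_{\dist(g\tau,\tau) \leq 2k^{-1/2}}.
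\end{equation}
Until section \ref{sec:proof2} we assume that $\tau \in \Omega$. Then $\sigma$, and every $g$ that contributes to \eqref{eq_Sn}, lie in a compact set $\mathcal{K} \subset \SL(\R)$ depending only on $\Omega$. In particular $|\Phi(x)|^2 \ll S_1 \ll km$, which is \eqref{eq_trivial}.

\begin{proposition} \label{prop_amp}
Let $N$ be large and let $Q \leq N^{10}$ be a positive multiple of $2m$. Suppose that $S_n \ll km\, n^{-1/4+\eps}$ for all $n \leq N$ prime to $Q$. Then
\[ |\Phi(x)|^2 \ll km\, N^{-\frac14+\eps}. \]
\end{proposition}

\begin{proof}
Let $L = \half N^{1/4}$, and let $\mathcal{P}$ be the set of primes in $[L,2L]$ that do not divide $Q$. Only $O(1)$ primes are excluded, so $|\mathcal{P}| \gg L/\log L$. Write $T_n\Phi = \lambda(n)\Phi$; the eigenvalues are real. For $i=1,2$ put
\[ A_i := \frac{1}{|\mathcal{P}|} \sum_{\ell \in \mathcal{P}} \operatorname{sgn}(\lambda(\ell^i))\, T_{\ell^i}, \qquad a_i := \frac{1}{|\mathcal{P}|} \sum_{\ell \in \mathcal{P}} |\lambda(\ell^i)|. \]
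Proposition \ref{prop_hecke} gives $|\lambda(\ell)| + |\lambda(\ell^2)| \geq 1$, so $a_1 + a_2 \geq 1$. We have $a_1^2 \Phi(x) = \langle \Phi, A_1^2 P\rangle$ and $a_2\Phi(x) = \langle \Phi, A_2P \rangle$. By Cauchy's inequality,
\[ |\Phi(x)|^2 \ll (a_1^4 + a_2^2)|\Phi(x)|^2 \ll \langle (A_1^4 + A_2^2) P, P \rangle. \]
Expand $A_1^4$ and $A_2^2$ as averages over tuples of primes. A tuple of distinct primes contributes at most $|S_n|$ for some $L^4 \leq n \leq N$, which is $O(km N^{-1/4+\eps})$. The other tuples form a proportion $O(1/|\mathcal{P}|)$. By proposition \ref{prop_hecke}, each of them gives a combination of $O(1)$ terms $S_n$ with bounded coefficients, where $n \leq N$ and $(n,Q)=1$. Each such term is $O(km)$.
\end{proof}

For the index aspect we will choose a point $w_0 \in \Q^2$, independent of $n$, and write
\[ S_n = S_n^{\mathrm{tor}} + S_n^{\mathrm{gen}}. \]
The torsion portion $S_n^{\mathrm{tor}}$ consists of the terms of \eqref{eq_Sn} with $\alpha w_0 = w_0$, and the generic portion $S_n^{\mathrm{gen}}$ of those with $\alpha w_0 \neq w_0$.

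\section{The torsion portion $S_n^{\mathrm{tor}}$} \label{sec:tors}
The estimate of this section is uniform in $w_0$. It does not matter how large its denominator is, or how far it lies from $w$.

\begin{proposition} \label{prop_tors}
Let $w_0 \in \Q^2$ have denominator $q$, and let $(n,q)=1$. Then
\[ S_n^{\mathrm{tor}} \ll km\, n^{-\half + 2\theta + \eps}. \]
\end{proposition}

\begin{proof}
We first describe the elements that fix $w_0$. Consider the group
\[ \Delta := \{ g \in \SL(\Z[1/n]) : gw_0 - w_0 \in \Z[1/n]^2 \}, \]
and let $\Delta_n$ and $\Delta_1$ be its subsets of elements of denominator $n$ and $1$. For $g \in \Delta$ we have $\det(w_0,gw_0) \in q^{-1}\Z[1/n]$. Since $(n,q)=1$, there is a unique $\kappa(g) \in q^{-1}\Z/\Z$ with
\[ \kappa(g) \equiv \det(w_0,gw_0) \pmod{\Z[1/n]}. \]
Expanding the relation $\det(g^{-1}w_0 - w_0, g'w_0 - w_0) \in \Z[1/n]$ shows that $\kappa(gg') = \kappa(g) + \kappa(g')$. Thus $\chi(g) := e(m\kappa(g))$ is a character of $\Delta$. It is trivial on matrices congruent to $I$ modulo $q^2$.

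Suppose that $\alpha \in \conj{D}_n$ corresponds to $(g,X)$ and fixes $w_0$. Then $X = w_0 - gw_0$, so $g \in \Delta_n$. Conversely, let $g \in \Delta_n$ and $X = w_0 - gw_0$. Then $qX \in \Lambda_g$ and $n^jX \in \Lambda_g$ for some $j$, so $X \in \Lambda_g$. Write $X = Y + gY'$ with $Y,Y' \in \Z^2$. By \eqref{eq_Dn}, the corresponding element is
\[ \alpha = h(0,\kappa)\, h(w_0)\, g\, h(w_0)^{-1}, \qquad \kappa = \det(Y,gY') + \det(w_0,gw_0). \]
Put $u = w_0 - Y$ and $u' = w_0 + Y'$, so that $gu' = u$. Then
\[ \kappa = \det(w_0-u, u-gw_0) + \det(w_0,gw_0) = \det(w_0,u) + \det(u',w_0) = -\det(w_0, Y+Y'). \]
So $\kappa \in q^{-1}\Z$, while its definition shows that $\kappa \equiv \det(w_0,gw_0) \pmod{\Z[1/n]}$. Hence $e(m\kappa) = \chi(g)$. With $x_0 = h(w_0)^{-1}x$, we have proved that
\begin{equation} \label{eq_tors}
  n^{\frac32} S_n^{\mathrm{tor}} = \sum_{g \in \Delta_n} \chi(g) K(x_0^{-1} g x_0).
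\end{equation}

We now recognize \eqref{eq_tors} as a matrix coefficient of a Hecke operator for $\SL$. For $W \in \R^2$ define functions on $\SL(\R)$ by
\[ f_W(g) := \xi(x_0^{-1} g\, h(W)), \qquad p_W(g) := \sum_{\gamma \in \Delta_1} \chi(\gamma) f_W(\gamma g). \]
Each $f_W$ is bounded with compact support, and
\[ K(x_0^{-1}gx_0) = \int_{\R^2} \int_{\SL(\R)} f_W(gg') \conj{f_W(g')} \,dg' \,dW. \]
Folding the inner integral gives
\[ n^{\frac32} S_n^{\mathrm{tor}} = \int_{\R^2} \int_{\Delta_1 \bs \SL(\R)} (\mathcal{T}p_W)\, \conj{p_W} \,dg' \,dW, \qquad \mathcal{T}p := \sum_{\delta \in \Delta_1 \bs \Delta_n} \chi(\delta)\, p(\delta\, \cdot). \]
Reduction from $\SL(\Z)$ to $\SL(\Z/q^2\Z)$ is onto. So every coset $\SL(\Z)\delta$ of denominator $n$ has a representative $\delta \equiv I \pmod{q^2}$. These matrices represent $\Delta_1 \bs \Delta_n$ and have $\chi(\delta)=1$. Therefore $\mathcal{T}$ acts on $p_W$ as the operator of proposition \ref{prop_KS} with level $q^2$.

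By lemma \ref{lemma_xi}(2), $f_W$ has integral zero. So $p_W$ is orthogonal to the constants on $\Gamma(q^2) \bs \SL(\R)$, and proposition \ref{prop_KS} applies. Integrals of $\Delta_1$-invariant functions over the two quotients differ by the index $[\Delta_1:\Gamma(q^2)]$, which cancels from both sides of the resulting inequality. We obtain
\begin{align*}
  n^{\frac32} S_n^{\mathrm{tor}} &\ll n^{1+2\theta+\eps} \int_{\R^2} \int_{\Delta_1 \bs \SL(\R)} |p_W|^2 \,dg' \,dW \\
  &= n^{1+2\theta+\eps} \sum_{\gamma \in \Delta_1} \chi(\gamma) K(x_0^{-1}\gamma x_0).
\end{align*}
The $\SL(\R)$-component of $x_0$ is $\sigma$. By lemma \ref{lemma_xi}(3), the last sum has $O(1)$ non-zero terms, each of size $O(km)$.
\end{proof}

\section{The generic portion $S_n^{\mathrm{gen}}$} \label{sec:gen}
In this section we choose $w_0$ and prove the following.

\begin{proposition} \label{prop_gen}
Let $0 < \eps < \frac{1}{10}$ and let $m$ be large. There is a point $w_0 \in \Q^2$, depending only on $w$, $m$ and $\eps$, with denominator $q \ll m^{1/2}$, such that
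\[ S_n^{\mathrm{gen}} \ll km\, n^{-\frac14+\eps} \qquad \text{for all } n \leq m^{\frac25-\eps}. \]
\end{proposition}

\subsection{The choice of $w_0$}
Put $\eta = m^{\eps-1/2}$. For a row vector $\nu \in \R^2$ and $j \in \R$, define the norm
\[ \|(\nu,j)\|_w := |\nu| + \eta^{-1}|\nu w + j|. \]
Its unit ball has volume $\asymp \eta$. The successive minima of $\Z^3$ therefore satisfy
\begin{equation} \label{eq_minima}
  1 \leq \mu_1 \leq \mu_2 \leq \mu_3, \qquad \mu_1\mu_2\mu_3 \asymp \eta^{-1}.
\end{equation}
Let $(\nu,j)$ and $(\nu',j')$ be linearly independent lattice points of norms $\mu_1$ and $\mu_2$.

We claim that $\nu$ and $\nu'$ are themselves independent. They are non-zero, since $\mu_2 \ll \eta^{-1/2}$. If $\nu = s\nu_0$ and $\nu' = s'\nu_0$ with $\nu_0$ primitive, then
\[ |s'j - sj'| = |s'(\nu w + j) - s(\nu' w + j')| \leq 2\mu_1\mu_2\eta \ll \mu_3^{-1} \ll \eta^{1/3}. \]
For large $m$ this forces $s'j = sj'$, contradicting the independence of the two lattice points.

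We may thus define $w_0 \in \Q^2$ by
\[ \nu w_0 + j = \nu' w_0 + j' = 0. \]
Its denominator is at most $|\nu||\nu'| \ll \eta^{-1} \leq m^{1/2}$. By the definition of $\mu_3$,
\begin{equation} \label{eq_plane}
  (\nu'',j'') \in \Z^3, \quad \nu''w_0 + j'' \neq 0 \quad \Longrightarrow \quad \|(\nu'',j'')\|_w \geq \mu_3.
\end{equation}

\subsection{Counting the remaining elements}

\begin{lemma} \label{lemma_count}
Let $n \leq \eta^{-4/5}$. The number of pairs $(g,X)$, with $g \in \mathcal{K}$ of denominator $n$ and $X \in \Lambda_g$, such that
\[ |gw + X - w| \leq \eta, \qquad gw_0 + X \neq w_0, \]
is $O(n^{5/4+\eps})$.
\end{lemma}

\begin{proof}
Since $\Lambda_g \subset n^{-1}\Z^2$ and $\eta \leq n^{-1}$, each $g$ occurs with $O(1)$ values of $X$. So it is enough to count the matrices $g$.

The lattice dual to $\Lambda_g$ consists of the row vectors $\rho \in \Z^2$ with $\rho g \in \Z^2$, and it has index $n$ in $\Z^2$. Choose a reduced basis $\rho_1,\rho_2$, so that
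\[ \det(\rho_1,\rho_2) = n, \qquad |\rho_1| \leq |\rho_2|, \qquad |\rho_1 \cdot \rho_2| \leq \tfrac12 |\rho_1|^2. \]
Put $\rho_i' = \rho_i g$. These are integral vectors with $|\rho_i'| \asymp |\rho_i|$ and $\det(\rho_1',\rho_2') = n$. The four vectors determine $g$.

Let $d$ and $d'$ be the greatest common divisors of the coordinates of $\rho_1$ and of $\rho_1'$. Both divide $n$. They are coprime, because $\rho_1$ is primitive in the dual lattice. At the cost of a factor $n^\eps$, we fix $d$, $d'$ and a dyadic range $R \leq |\rho_1| < 2R$. Then $d,d' \ll R \ll n^{1/2}$ and $|\rho_2| \asymp n/R$. Let $\mathcal{N}$ be the number of matrices with these data, and assume that $\mathcal{N}>0$.

\smallskip
\emph{Consequences of the two conditions.}
Put $\nu_i = \rho_i' - \rho_i$ and $j_i = \rho_i X \in \Z$. For every $u \in \R^2$,
\[ \nu_i u + j_i = \rho_i(gu + X - u). \]
Taking $u=w$ gives $\|(\nu_i,j_i)\|_w \ll |\rho_i|$. Taking $u = w_0$ shows that $\nu_i w_0 + j_i \neq 0$ for at least one $i$. So \eqref{eq_plane} gives
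\[ \mu_3 \ll n/R. \]
Let $B_1$ and $B_2$ be the numbers of points of $\Z^3$ of norm at most $CR$ and $Cn/R$, where $C$ is a large constant. We use proposition \ref{prop_mink}, \eqref{eq_minima} and $\eta \leq n^{-5/4}$ to get
\begin{align}
  B_1 &\ll 1 + \frac{R}{\mu_1} + R^2\mu_3\eta + R^3\eta \ll \frac{R}{\mu_1} + n^{\frac14}, \label{eq_B1} \\
  B_2 &\ll \Big(\frac{n}{R}\Big)^3 \eta \leq \frac{n^{7/4}}{R^3}, \qquad \qquad \frac{1}{\mu_1} \ll \mu_3^2 \eta \ll \frac{n^{3/4}}{R^2}. \label{eq_B2}
\end{align}

\smallskip
\emph{A first bound.}
Let $I$ be the number of pairs $(\rho_1,\rho_1')$ that occur. There are at most $B_1$ choices for $\nu_1$, and $\nu_1$ determines $\rho_1$ modulo $dd'$. Alternatively, we may choose $\rho_1/d$ and $\rho_1'/d'$ freely. Hence
\[ I \ll \min\Big( B_1 \Big(1 + \frac{R}{dd'}\Big)^2, \ \frac{R^4}{(dd')^2} \Big). \]
Given $\rho_1$, the determinant condition confines $\rho_2$ to a progression with difference $\rho_1/d$. As the basis is reduced, this leaves $O(d)$ choices. Likewise $\rho_2'$ lies in a progression with difference $\rho_1'/d'$ and has length $O(n/R)$, which leaves $O(d'n/R^2)$ choices. Therefore
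\begin{equation} \label{eq_first}
  \mathcal{N} \ll I\, \frac{dd'n}{R^2}.
\end{equation}

If $dd' > R$, the geometric mean of the two bounds for $I$ gives $I \ll B_1^{1/2}R^2/(dd')$. Since $B_1 \ll n^{1/2}$, we get $\mathcal{N} \ll nB_1^{1/2} \ll n^{5/4}$.

If $dd' \leq R$, then \eqref{eq_first} gives $\mathcal{N} \ll nB_1/d$. By \eqref{eq_B1}, this is $O(n^{5/4})$ unless
\begin{equation} \label{eq_lastcase}
  R/\mu_1 > d\, n^{1/4}.
\end{equation}

\smallskip
\emph{The remaining case.}
Assume $dd' \leq R$ and \eqref{eq_lastcase}. Then $B_1 \ll R/\mu_1$, $d < Rn^{-1/4}$ and $R > n^{1/4}$. We count the choices of $\rho_2'$ more carefully.

Fix $\nu_1$, $\rho_1$ and $\rho_2$. Suppose that two different values of $\rho_2'$ occur. Subtracting the corresponding points $(\nu_2,j_2)$, we get a point of $\Z^3$ of norm at most $Cn/R$ whose first component is the difference of the two values. This component is non-zero and parallel to $\rho_1'$. So there are at most $1 + b(\rho_1')$ values of $\rho_2'$, where $b(\rho_1')$ is the number of points counted by $B_2$ whose first component is non-zero and parallel to $\rho_1'$.

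A non-zero vector is parallel to at most two integral vectors whose coordinates have greatest common divisor $d'$. For fixed $\nu_1$, it follows that $\sum_{\rho_1} b(\rho_1') \leq 2B_2$. There are $O(R^2/(dd')^2)$ choices of $\rho_1$, and $O(d)$ choices of $\rho_2$ for each. Using \eqref{eq_B2}, we conclude that
\[ \mathcal{N} \ll \frac{R}{\mu_1}\big(R^2 + dB_2\big) \ll R\, n^{\frac34} + R \cdot Rn^{-\frac14} \cdot \frac{n^{7/4}}{R^3} = R\,n^{\frac34} + \frac{n^{3/2}}{R}. \]
Since $n^{1/4} < R \ll n^{1/2}$, both terms are $O(n^{5/4})$.
\end{proof}

\subsection{Proof of proposition \ref{prop_gen}}
We have $n \leq m^{2/5-\eps} \leq \eta^{-4/5}$. By \eqref{eq_Kbound} and lemma \ref{lemma_count}, the terms of $S_n^{\mathrm{gen}}$ with $|\alpha w - w| \leq \eta$ contribute $O(km\, n^{-3/2} n^{5/4+\eps})$.

For the other terms, there are $O(n^4)$ matrices $g$, and each $\Lambda_g$ is a union of $n$ translates of $\Z^2$. By \eqref{eq_Kbound} these terms contribute $O(km\, n^5 \exp(-c_1 m^{2\eps}))$ for some $c_1 = c_1(\Omega) > 0$. This is negligible, as $n \leq m$. \qed

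\section{The weight aspect} \label{sec:weight}
When $k$ is large, the support condition in \eqref{eq_Kbound} leaves very few matrices, and counting as in \cite{IS} is enough.

\begin{proposition} \label{prop_weight}
There is a constant $c_2 = c_2(\Omega) > 0$ such that
\[ S_n \ll km\, n^{-\half+\eps} \qquad \text{for all } n \leq c_2 k^{\frac14}. \]
\end{proposition}

\begin{proof}
For fixed $g$, the sum of \eqref{eq_Kbound} over $X \in \Lambda_g$ is $O(kmn)$, because $\Lambda_g$ is a union of $n$ translates of $\Z^2$. It remains to show that only $O(n^\eps)$ matrices $g$ of denominator $n$ satisfy $\dist(g\tau,\tau) \leq 2k^{-1/2}$.

For such a matrix, $\sigma^{-1}g\sigma$ lies within $O(k^{-1/2})$ of $\SO$. Let $J = \sigma \left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right) \sigma^{-1}$ and $t = \tr(ng)$. The integral matrix $M = 2ng - tI$ has trace zero, and
\[ M = sJ + O(nk^{-1/2}) \]
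for some real $s$ with $|s| \leq 2n$. View two such matrices as vectors in $\Z^4$. Their $2 \times 2$ minors are $O(n^2k^{-1/2})$, so they vanish if $c_2$ is small. Hence all the matrices $M$ are integer multiples $bM_0$ of a single integral matrix $M_0$.

If every $M$ is zero, then $g = \pm I$. If some $M$ is non-zero, then its parameter satisfies $|s| \gg 1$, and $\det M = s^2(1 + O(nk^{-1/2})) > 0$. So $\det M_0$ is a positive integer, and
\[ 4n^2 = t^2 + b^2 \det M_0. \]
The solutions $(t,b)$ give integers of norm $4n^2$ in an imaginary quadratic field. There are $O(n^\eps)$ of these, uniformly in the field, and $(t,b)$ determines $g$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}} \label{sec:proof1}
We start with the index aspect. Suppose that $m$ is large, and let $w_0$ and $q$ be as in proposition \ref{prop_gen}. Since $2\theta = \frac{7}{32} < \frac14$, propositions \ref{prop_tors} and \ref{prop_gen} give
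\[ S_n \ll km\, n^{-\frac14+\eps} \qquad \text{for } n \leq m^{\frac25-\eps}, \ (n,q)=1. \]
Proposition \ref{prop_amp}, with $N = m^{2/5-\eps}$ and $Q = 2mq$, then yields
\begin{equation} \label{eq_index}
  |\Phi(x)|^2 \ll k\, m^{\frac{9}{10}+2\eps}.
\end{equation}
For bounded $m$ this follows from \eqref{eq_trivial}.

Next we show that
\begin{equation} \label{eq_weight}
  |\Phi(x)|^2 \ll (km)^{1+2\eps} k^{-\frac{1}{16}}.
\end{equation}
If $m \geq k$ this follows from \eqref{eq_index}, and for bounded $k$ it follows from \eqref{eq_trivial}. Otherwise we combine propositions \ref{prop_weight} and \ref{prop_amp}, with $N = c_2k^{1/4}$ and $Q = 2m \leq 2k$.

Since $|\Phi(x)| = |\phi|_*(\tau,z)$, the estimates \eqref{eq_index} and \eqref{eq_weight} prove the first assertion. The hybrid bound follows from
\[ \min\big(m^{-\frac1{20}}, k^{-\frac1{32}}\big) \leq \big(m^{-\frac1{20}}\big)^{\frac{20}{52}} \big(k^{-\frac1{32}}\big)^{\frac{32}{52}} = (km)^{-\frac1{52}}. \]
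This completes the proof. \qed

\section{Proof of Theorem \ref{thm_global}} \label{sec:proof2}
Here $k$ is fixed, and we may assume that $m$ is large. Write $D = r^2 - 4mn$, and recall that $\im z = -vw_2$. The $(n,r)$-term of the Fourier expansion has invariant absolute value
\begin{equation} \label{eq_term}
  v^{k/2} |c(n,r)| \exp\Big( -\frac{\pi v}{2m} \big( |D| + (r - 2mw_2)^2 \big) \Big).
\end{equation}
Take $w_2 = r/2m$, and extract this term by integrating over $\re \tau$ and $\re z$. This gives
\begin{equation} \label{eq_coeff}
  v^{k/2}|c(n,r)|\, e^{-\pi v|D|/2m} \leq \sup_{\im \tau = v,\ z \in \C} |\phi|_*(\tau,z).
\end{equation}
The lower bound of the theorem follows from \eqref{eq_coeff} with $v = m/|D|$ and proposition \ref{prop_GKZ}.

For the upper bound, let $\tau$ lie in the standard fundamental domain, and put
\[ \mathcal{M} := \max_{D \in \mathcal{D}_m} |D|^{-1/2} L(\tfrac12, f \otimes \chi_D). \]

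Suppose first that $v \leq m^\eps$. There are $O(v)$ matrices $g \in \SL(\Z)$ with $\dist(g\tau,\tau) \leq 2$. Also $|\sigma^{-1}X|^2 = |X_1 - \tau X_2|^2/v \geq 1/m$ for non-zero $X \in \Z^2$, so the sum of \eqref{eq_Kbound} over $X$ is $O(m)$. Hence $|\phi|_*^2 \ll S_1 \ll m^{1+\eps}$.

Now let $v > m^\eps$. We sum \eqref{eq_term} over $n$ and $r$, using
\[ \sum_{r \in \Z} e^{-\pi v (r-2mw_2)^2/2m} \ll 1 + (m/v)^{1/2}. \]
By \eqref{eq_coeff} at height one and \eqref{eq_trivial}, we have $c(n,r) \ll m^{1/2}e^{\pi|D|/2m}$. For fixed $r$ the values of $D$ are spaced $4m$ apart. So the terms with $|D| \geq m$ contribute $O(m v^{k/2}e^{-v}) = O(1)$.

For each $r$ there is at most one $n$ with $|D| < m$. Its fundamental discriminant $D_0$ lies in $\mathcal{D}_m$, so proposition \ref{prop_GKZ} gives $|c(n,r)|^2 \ll m^{1-k+\eps}|D|^{k-1}\mathcal{M}$. Therefore
\[ v^{k/2}|c(n,r)|\, e^{-\pi v|D|/2m} \ll m^\eps (\mathcal{M}v)^{\half} \Big(\frac{v|D|}{m}\Big)^{\frac{k-1}{2}} e^{-\pi v|D|/2m} \ll m^\eps (\mathcal{M}v)^{\half} e^{-v/m}. \]
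Summing over $r$, we obtain
\[ |\phi|_*(\tau,z) \ll 1 + m^\eps \mathcal{M}^{\half}\big(v^{\half} + m^{\half}\big)e^{-v/m} \ll 1 + m^{\half+\eps}\mathcal{M}^{\half}. \]
This proves the upper bound.

Finally, Michel and Venkatesh \cite[Theorem 1.1]{MV} proved that $L(\half, f \otimes \chi_D) \ll_k (mD^2)^{1/4-\delta_0}$ for an absolute $\delta_0>0$. So $\mathcal{M} \ll m^{1/4-\delta_0}$, and $\|\phi\|_\infty \ll m^{5/8-\delta}$ follows. \qed

\end{document}
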